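\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\ve{{\varepsilon}}
\def\g{{\mathfrak g}}
\def\A{{\mathcal A}}
\def\X{{\mathcal X}}
\def\F{{\mathcal F}}
\def\T{{\mathcal T}}
\def\ini{\operatorname{in}}

\begin{document}
\title[The Weyl group of a cluster ensemble]
{The Weyl group of a cluster ensemble and a Torelli theorem for symplectic leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
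We attach a Kac--Moody Weyl group $W$ to every skew-symmetrizable exchange matrix without zero rows. It is generated by transpositions of twin vertices, acts faithfully on the lattice of Casimirs, and splits off from the cluster modular group. We then prove a Torelli theorem in arbitrary dimension. Under a reducedness condition, which holds for all quivers without multiple arrows, two seeds define the same torus in a symplectic leaf if and only if they differ by a product of reflections whose roots are trivial on that leaf. In particular the peripheral subgroup of Inoue--Ishibashi--Oya is equal to $W$. The equality can fail without reducedness, but the peripheral subgroup always acts faithfully on the Casimirs and embeds in a Kac--Moody Weyl group. No finiteness assumption on the cluster variety is made.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Backgrounds}
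A weighted quiver $Q$ determines a \emph{cluster ensemble} $p:\A\to\X$ with an action of the \emph{cluster modular group} $\Gamma$ \cite{FZ02,FG09}. The variety $\X$ is Poisson. Its monomial Casimirs form a lattice $K$, and each character $c:K\to\C^*$ cuts out a symplectic leaf $\X_c$. The leaf $\X_1$ is the image of $p$.

Weyl groups have been found inside $\Gamma$ in several unrelated situations. They occur as geometric $R$-matrices \cite{ILP}, as symmetries of $q$-Painlev\'e equations \cite{BGM,MOT}, and at the punctures of a surface in higher Teichm\"uller theory \cite{GS18,GS19}. Inoue, Ishibashi and Oya \cite{IIO} realized the Weyl group $W(\g)$ of any symmetrizable Kac--Moody algebra by means of a quiver $Q_m(\g)$. They observed that it lies in the \emph{peripheral subgroup} $P\subset\Gamma$, which is the kernel of the action on $\X_1$.

Each of these results produces elements of $\Gamma$ for a special quiver. The aim of this paper is to prove a converse for general quivers: the peripheral subgroup is itself a Weyl group.

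\subsection{The Weyl group and the Torelli theorem}
Throughout, quivers have no frozen vertices and no isolated vertices. Two vertices $i\ne j$ of a seed are \emph{twins} if they have equal rows and equal columns in the exchange matrix. Then $X^\alpha=X_i/X_j$ is a Casimir, and the exchange of $X_i$ and $X_j$ is an element $r_\alpha\in\Gamma$. We call $\alpha\in K$ a \emph{root} and $r_\alpha$ a \emph{reflection}. Let $W\subset\Gamma$ be generated by the reflections coming from all seeds.

\begin{introthm}[Theorem \ref{thm:coxeter}]\label{I:coxeter}
For every weighted quiver, $W$ is the Weyl group of a generalized Cartan matrix with a finite or countable index set. It acts faithfully on $K$, and $\Gamma=W\rtimes\Gamma_C$, where $\Gamma_C$ is the stabilizer of the set of positive roots.
\end{introthm}

A mutation class is \emph{reduced} if, in each of its seeds, two vertices with proportional rows are twins or become twins after mutation at one of them. This can be ensured by inspecting a single seed (Lemma \ref{lem:ab}). It holds for all quivers without multiple arrows and for all $Q_m(\g)$ with $m\geq3$. Let $P_c\subset\Gamma$ be the pointwise stabilizer of $\X_c$, and put
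\[
W_c:=\langle r_\alpha\mid c(\alpha)=1\rangle .
\]
The main result is the following.

\begin{introthm}[Theorem \ref{thm:torelli}]\label{I:torelli}
Assume that the mutation class is reduced, and let $c$ be any character of $K$.
\begin{itemize}
\item[(1)] Two seeds define the same torus in $\X_c$ if and only if they lie in one $W_c$-orbit.
\item[(2)] We have $P_c=W_c$. In particular $P=W$, and $\Gamma_C$ acts faithfully on $p(\A)$.
\end{itemize}
\end{introthm}

In the language of \cite{FZ07}, part (2) identifies all periods of the coefficient-free $\hat y$-seeds which are not periods of the cluster variables. For the remaining exchange matrices we prove a statement closer in form to the Torelli theorem for K3 surfaces. Every seed $s$ has a \emph{Casimir cone} $\Omega_s\subset\mathrm{Hom}(K,\R)$, which takes the place of the K\"ahler cone.

\begin{introthm}[Theorem \ref{thm:general}]\label{I:general}
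Let the weighted quiver and the character $c$ be arbitrary.
\begin{itemize}
\item[(1)] If two seeds define the same torus in $\X_c$ and their Casimir cones meet, then they coincide.
\item[(2)] The group $P_c$ acts faithfully on $K$ and embeds in the Weyl group of a generalized Cartan matrix.
\end{itemize}
\end{introthm}

Example \ref{ex:nonreduced} gives a weighted quiver with four vertices for which $P\neq W$. So the hypothesis of Theorem \ref{I:torelli} cannot be dropped.

\subsection{Relation with the higher Teichm\"uller theory}
In \cite{GS18,GS19,IIO} the cluster Donaldson--Thomas (DT) transformation is written as the longest element of a Weyl group, followed by a symmetry involving the Dynkin involution. This turns out to be a general phenomenon.

\begin{introcor}[Corollary \ref{cor:DT}]
If the cluster DT transformation exists, then $W$ is finite, and the transformation equals $\sigma w_0$, where $\sigma\in\Gamma_C$ acts on $K$ by $-w_0$.
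\end{introcor}

Hence $Q_m(\g)$ has no cluster DT transformation when $W(\g)$ is infinite, as expected in \cite{Ish}. Together with Theorem \ref{I:torelli}, the corollary also allows one to compute peripheral subgroups from the classification of root systems. In Corollary \ref{cor:SLN} we do this for $SL_N$-local systems on punctured surfaces with $N\geq10$.

\subsection{Further problems}
We do not prove that the Cartan matrix in Theorem \ref{I:coxeter} is symmetrizable, nor do we decide when it is finite. We do not know whether $P=W$ for all skew-symmetric matrices. Finally, our theorems compare seeds in one mutation class. They say nothing about torus charts or automorphisms which cannot be reached by mutations.

\subsection{Related topics}
\subsubsection*{Log Calabi--Yau surfaces}
Two-dimensional leaves are interiors of Looijenga pairs \cite{GHK2}, for which Gross--Hacking--Keel proved a Torelli theorem \cite{GHK1}. Zhou \cite{Zho} showed that the Weyl group of such a pair acts by cluster transformations. Mizuno \cite{Miz} determined $\Gamma$ and its action on the leaves for the quivers of $q$-Painlev\'e type. These are the closest precedents for Theorem \ref{I:torelli}. They rest on the intersection form and the birational geometry of surfaces. The Weyl groups of Namikawa \cite{Nam} and Markman \cite{Mar} in holomorphic symplectic geometry also guided the statement. Those theories need an affine or compact model, which a general cluster variety does not have.

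\subsubsection*{Degenerate exchange matrices}
Vertices whose exchange polynomials share a factor are the known obstruction to the codimension two arguments of \cite{BFZ,GHK2}. They are called partners in \cite{GELS}, where they govern class groups of acyclic cluster algebras. Our key step, Proposition \ref{prop:track}, can be viewed as a form of the codimension two argument which allows partners. It follows one divisor along a mutation sequence, and shows that the divisor stays under control as long as twins are mutated in the order prescribed by a Weyl chamber.

\subsection{Organization of the paper}
Section \ref{sec:def} fixes the notation. Theorem \ref{I:coxeter} is proved in \S\ref{sec:weyl}, Theorem \ref{I:torelli} in \S\ref{sec:torelli}, and Theorem \ref{I:general} in \S\ref{sec:general}. Applications are given in \S\ref{sec:app}.

\section{Notation and definitions in cluster algebra}\label{sec:def}

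\subsection{Seed mutation}
Let $I$ be a finite set and $\ve=(\ve_{ij})_{i,j\in I}$ an integer matrix without zero rows. Let $d_i$ be positive integers such that $(\ve_{ij}d_j)$ is skew-symmetric. The initial seed $s_0$ consists of $(\ve,d)$ and the generators of $\F=\C(X_i\mid i\in I)$. Write $[a]_+=\max(a,0)$. The mutation $\mu_k$ keeps $d$, negates the $k$-th row and column of $\ve$, adds $(|\ve_{ik}|\ve_{kj}+\ve_{ik}|\ve_{kj}|)/2$ to each other entry $\ve_{ij}$, and sets
\begin{equation}\label{eq:mut}
X_k'=X_k^{-1},\qquad X_i'=X_i\,X_k^{[\ve_{ik}]_+}(1+X_k)^{-\ve_{ik}}\quad(i\neq k).
\end{equation}
By a \emph{seed} we mean one obtained from $s_0$ by mutations, considered up to relabeling. Along a given mutation sequence we keep the labels. A superscript indicates the seed when necessary.

We identify $\Gamma$ with the group of automorphisms of $\F$ which carry the variables of $s_0$ onto those of a seed, preserving $\ve$ and $d$. It acts on seeds and commutes with mutations.

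For a seed $s$, define a form on $\Z^I$ by $(e_i,e_j)=\ve_{ij}d_j$, and let $K$ be its kernel. By \eqref{eq:mut}, for $\kappa\in K$ the monomial $X^\kappa$ equals $(X')^{\kappa'}$, where $\kappa'$ lies in the kernel for $\mu_ks$ and
\begin{equation}\label{eq:kappa}
\kappa'_i=\kappa_i\quad(i\neq k),\qquad \kappa_k'=-\kappa_k+\sum_i\kappa_i[\ve_{ik}]_+ .
\end{equation}
We use this to identify the lattices $K$ of all seeds. Thus $\Gamma$ acts on $K$, and an element of $K$ has \emph{exponents} in each seed.

Two vertices are \emph{opposite} if their rows are negatives of each other, and so are their columns. Twins and opposite vertices satisfy $\ve_{ij}=0$, and mutation at $j$ interchanges the two notions.

Let $a_i$ be the largest integer dividing the class of $e_i$ in $\Z^I/K$. Let $b_i$ be the greatest common divisor of the $i$-th column, that is, of the linear form $(-,e_i)/d_i$.

\begin{lem}\label{lem:ab}
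The numbers $a_i,b_i$ are invariant under mutations. If the pair $(a_i,b_i)$ does not depend on $i$, then the mutation class is reduced. This is the case if every row and every column of one exchange matrix contains an entry $\pm1$.
\end{lem}

\begin{proof}
The basis $e_k'=-e_k$, $e_i'=e_i+[\ve_{ik}]_+e_k$ satisfies $(e_i',e_j')=\ve'_{ij}d_j$. Each $e_i'$ is either $\pm e_i$ or the image of $e_i$ under the isometry $n\mapsto n+(n,e_k)d_k^{-1}e_k$ of $\Z^I$. This gives the invariance, and shows that no seed has a zero row.

If the rows $i,j$ are proportional and $a_i=a_j$, then $e_i\equiv\pm e_j$ modulo $K$. The columns are then proportional with the same sign, and they agree up to this sign if $b_i=b_j$. Finally, $a_ib_j$ divides $\ve_{ij}$.
\end{proof}

\subsection{Symplectic leaves}
Let $T_s$ be the torus with coordinates $X_i^s$. For $c\in\mathrm{Hom}(K,\C^*)$ put
\[
T_{s,c}:=\{X^\kappa=c(\kappa)\text{ for all }\kappa\in K\}\subset T_s .
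\]
It is a translate of a connected subtorus, of dimension $r=\operatorname{rank}\ve$. No $X_k$ is constant on it, so each mutation is a local isomorphism at its generic point. The $T_{s,c}$ therefore have a common function field $\F_c$, which is that of the leaf $\X_c$. We write $\bar f\in\F_c$ for the restriction of $f$.

Let $M_{s,c}\subset\F_c^*$ be the group generated by $\C^*$ and the $\bar X^s_i$. This is the group of invertible functions on $T_{s,c}$, and $M_{s,c}/\C^*\cong\Z^I/K$. Two seeds \emph{define the same torus in $\X_c$} if their groups $M_{s,c}$ coincide. The group $P_c$ consists of the $\phi\in\Gamma$ with $\overline{\phi X_i}=\bar X_i$ for all $i$. This condition does not depend on the seed, and $P_1=P$.

\subsection{Sign-coherence and periodicity theorems}
Fix a mutation sequence starting at a seed $s$, and write $X=X^s$. To each seed $t$ of the sequence are attached $c$-vectors $\mathbf c_i^t\in\Z^I$, $g$-vectors $\mathbf g_i^t\in\Z^I$ and $F$-polynomials $F_i^t\in\Z[X]$, with $F_i^s=1$ \cite{FZ07}. They satisfy
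\begin{equation}\label{eq:sep}
X_j^t=X^{\mathbf c_j^t}\prod_i(F_i^t)^{\ve^t_{ji}}.
\end{equation}
For $t'=\mu_kt$ we have $F_i^{t'}=F_i^t$ if $i\ne k$, and
\begin{equation}\label{eq:F}
F_k^tF_k^{t'}=X^{[-\mathbf c_k^t]_+}\,(1+X_k^t)\prod_i(F_i^t)^{[-\ve^t_{ki}]_+}.
\end{equation}
In particular $\bar F_i^t\neq0$ on every leaf. We use the following known results, which are collected in \cite[\S\S4--5]{Nak}.

\begin{thm}[\cite{GHKK,Nak}]\label{thm:known}
\begin{enumerate}
\item The entries of each $c$-vector are all $\geq0$ or all $\leq0$. Each $F$-polynomial has nonnegative coefficients and constant term $1$.
\item The $c$-vectors of $t$ form a basis of $\Z^I$, and so do the $g$-vectors. If either basis is a permutation of the standard one, then $t=s$.
\end{enumerate}
\end{thm}

Let $\T$ be the set of semifield homomorphisms from the subtraction-free elements of $\F$ to $(\R,\min,+)$. Every seed gives coordinates $x_i^s$ identifying $\T$ with $\R^I$, and $\Gamma$ acts on $\T$. The pairing $\langle\kappa,x\rangle=\sum_i\kappa_ix_i^s$ between $K$ and $\T$ is independent of $s$ and $\Gamma$-invariant. Put $\T_s=\{x\mid x_i^s>0\text{ for all }i\}$. The \emph{Casimir cone} $\Omega_s$ is the image of $\T_s$ in $\mathrm{Hom}(K,\R)$. It is open.

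\begin{lem}\label{lem:cone}
If $\T_s\cap\T_t\neq\emptyset$, then $s=t$. In particular $\Gamma$ acts faithfully on $\T$.
\end{lem}

\begin{proof}
On $\T_s$ we have $x_j^t=\mathbf c_j^t\cdot x^s$, by \eqref{eq:sep} and Theorem \ref{thm:known}(1). So the matrix of $c$-vectors is nonnegative. The intersection is open, hence by symmetry the inverse matrix is nonnegative too. It is therefore a permutation matrix, and Theorem \ref{thm:known}(2) applies.
\end{proof}

\begin{lem}\label{lem:monomial}
If, for one character $c$, all $\bar F_i^{t}$ belong to $M_{s,c}$, then $t=s$.
\end{lem}

\begin{proof}
Choose a homomorphism $\xi:\Z^I\to\R$ with kernel $K$. For any character $c'$, taking the term of lowest $\xi$-degree defines a homomorphism $\ini:\F_{c'}^*\to M_{s,c'}$. We claim that for each seed $u$ of the sequence, $\ini$ maps $M_{u,c'}$ onto $M_{s,c'}$, and the degrees of $\ini(\bar X_i^u)$ and $\ini(\bar F_i^u)$ do not depend on $c'$.

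Suppose that this holds for $u$. Modulo $\C^*$ we have a surjection between lattices of rank $r$, so it is injective. Hence $\ini(\bar X_k^u)$ has nonzero degree, and $\ini(1+\bar X_k^u)$ equals $1$ or $\ini(\bar X_k^u)$ according to the sign of this degree. The claim for $\mu_ku$ follows from \eqref{eq:mut} and \eqref{eq:F}.

Apply the claim to $\xi$ and $-\xi$. The lowest and highest degrees of $\bar F_i^t$ agree for $c'=c$, hence for all $c'$. So $F_i^t$ has no zero on any $T_{s,c'}$, that is, no zero on $T_s$. Since its constant term is $1$, we get $F_i^t=1$.

The cluster variables of $t$ with principal coefficients at $s$ are then the Laurent monomials $A^{\mathbf g_i^t}$ in the cluster variables $A$ of $s$ \cite{FZ07}. The Laurent phenomenon in the seeds adjacent to $s$ forces all their exponents to be nonnegative. The same argument at $t$ shows that the inverse of the matrix of $g$-vectors is nonnegative. So this is a permutation matrix, and $t=s$.
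\end{proof}

\section{Weyl group action}\label{sec:weyl}

\subsection{Roots and reflections}
Let $\Phi\subset K$ be the set of roots, that is, of the elements which equal $e_i-e_j$ for a pair of twins in some seed. Roots are primitive in $K$. The reflection exchanging $X_i$ and $X_j$ fixes every $x\in\T$ with $\langle\alpha,x\rangle=0$, and it lies in $P_c$ if $c(\alpha)=1$. On $K$ it acts by
\[
r_\alpha\kappa=\kappa-\alpha^\vee(\kappa)\alpha,\qquad\alpha^\vee(\kappa):=\kappa_i-\kappa_j .
\]

\begin{lem}\label{lem:mirror}
Let $\rho$ be a reflection with root $\alpha$, and let $t$ be any seed in which $\alpha$ has exponents of both signs. Then $\alpha=e_i-e_j$ for twins $i,j$ of $t$, and $\rho$ is their transposition.
\end{lem}

\begin{proof}
The hyperplane $\langle\alpha,x\rangle=0$ meets $\T_t$ and is fixed pointwise by $\rho$. By Lemma \ref{lem:cone}, $\rho t=t$. So $\rho$ is a nontrivial permutation of the variables of $t$ which fixes a hyperplane pointwise. It is therefore a transposition $(i\,j)$, and $\alpha=\pm(e_i-e_j)$ by primitivity. Since $\rho$ preserves $\ve^t$, the vertices $i,j$ are twins.
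\end{proof}

In particular $r_\alpha$ depends only on $\pm\alpha$, and $\phi r_\alpha\phi^{-1}=r_{\phi\alpha}$ for $\phi\in\Gamma$. Hence $W$ is normal in $\Gamma$.

\begin{definition}
An \emph{ordered seed} $\tau=(t,\prec)$ is a seed with a total order on each class of twins. Put
\[
\T_\tau=\{x\in\T_t\mid x_i^t<x_j^t\text{ whenever }i\prec j\},
\]
and let $\Phi^+(\tau)$ be the set of roots which are positive on $\T_\tau$.
\end{definition}

By Lemma \ref{lem:mirror}, $\Phi^+(\tau)$ consists of the roots with nonnegative exponents in $t$, together with the $e_j-e_i$ for $i\prec j$. Thus $\Phi=\Phi^+(\tau)\sqcup-\Phi^+(\tau)$.

Two vertices different from $k$ are twins in $t$ if and only if they are twins in $\mu_kt$. We can therefore define two kinds of involutive moves on ordered seeds.
\begin{itemize}
\item[(M)] Mutate at a vertex $k$ which is minimal in its class. Keep the orders on $I\setminus\{k\}$, and make $k$ minimal in its new class.
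\item[(R)] Exchange two consecutive twins $i\prec j$ in the order. This replaces $\tau$ by $r_\alpha\tau$, where $\alpha=e_j-e_i$. We call $\alpha$ a \emph{wall} of $\tau$.
\end{itemize}
Any two ordered seeds are joined by a sequence of moves, and $\Gamma$ takes moves to moves. A \emph{chamber} is an equivalence class of ordered seeds under (M)-moves. Its walls are the walls of its members.

Fix a chamber $C$. Let $\Pi$ be its set of walls, which we call \emph{simple roots}, and let $\Gamma_C$ be its stabilizer.

\begin{thm}\label{thm:coxeter}
\begin{enumerate}
\item The set $\Phi^+=\Phi^+(\tau)$ is the same for all $\tau\in C$. The pair $(W,\{r_\alpha\}_{\alpha\in\Pi})$ is a Coxeter system, with length function $l(w)=|\Phi^+\setminus w\Phi^+|$.
\item The group $W$ acts faithfully on $K$ and simply transitively on chambers. The group $\Gamma_C$ is the stabilizer of $\Phi^+$, and $\Gamma=W\rtimes\Gamma_C$.
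\item The matrix $(\alpha^\vee(\beta))_{\alpha,\beta\in\Pi}$ is a generalized Cartan matrix, and $W$ is its Weyl group.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{thm:coxeter}}
(1) Consider an (M)-move from $\tau$ to $\tau'$ at $k$. Take $x$ with $x_k=0$, whose other coordinates are positive and strictly increasing along each class. By \eqref{eq:mut}, $x$ has the same coordinates in both seeds. No root is a multiple of $e_k$, and $k$ is minimal in both orders. So $\Phi^+(\tau)$ and $\Phi^+(\tau')$ both equal the set of roots positive at $x$. An (R)-move in the wall $\alpha$ clearly changes $\Phi^+(\tau)$ only by replacing $\alpha$ with $-\alpha$.

Let $W'$ be generated by the $r_\alpha$ with $\alpha\in\Pi$. An (R)-move leads from $wC$ to a chamber $wr_\alpha C$ with $\alpha\in\Pi$. So $W'$ is transitive on chambers. Every root is a wall of some ordered seed, hence $\Phi=W'\Pi$ and $W'=W$.

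Let $w=r_{\alpha_1}\cdots r_{\alpha_l}$ with $\alpha_j\in\Pi$. Put $w_j=r_{\alpha_1}\cdots r_{\alpha_j}$ and $\beta_j=w_{j-1}\alpha_j$. Then $w_j\Phi^+$ is obtained from $w_{j-1}\Phi^+$ by negating $\beta_j$. If the pairs $\pm\beta_j$ are distinct, it follows that $|\Phi^+\setminus w\Phi^+|=l$. If $\beta_i=\pm\beta_j$ with $i<j$, then $r_{\beta_i}=r_{\beta_j}$, and the $i$-th and $j$-th letters can be deleted without changing $w$.

For a reduced word the first alternative holds, which proves the length formula. By that formula, the second alternative holds for every non-reduced word. This is the deletion property, which characterizes Coxeter systems \cite[Theorem 1.5.1]{BB}.

(2) By the length formula, $w\Phi^+=\Phi^+$ implies $w=1$. All assertions follow from this, the transitivity on chambers and the normality of $W$.

(3) Let $\alpha\neq\beta$ be simple roots, so that $r_\alpha\beta\in\Phi^+$. Take $\tau\in C$ with wall $\beta=e_j-e_i$. Take $x$ with $x_i=x_j$ which satisfies all other inequalities defining $\T_\tau$. Then $\langle\beta,x\rangle=0$, and all other positive roots are positive at $x$. Hence
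\[
0\leq\langle r_\alpha\beta,x\rangle=-\alpha^\vee(\beta)\langle\alpha,x\rangle,
\]
and $\alpha^\vee(\beta)\leq0$. If $\alpha^\vee(\beta)=0$, then $r_\alpha$ commutes with $r_\beta$. So $r_\beta\alpha=\pm\alpha$, and $\beta^\vee(\alpha)=0$.

Put $n=\alpha^\vee(\beta)\beta^\vee(\alpha)$. On the plane spanned by $\alpha$ and $\beta$, the element $r_\alpha r_\beta$ has order $2,3,4,6$ for $n=0,1,2,3$, and infinite order for $n\geq4$. For $n\leq3$ the common kernel of $\alpha^\vee$ and $\beta^\vee$ is a complement to this plane in $K\otimes\Q$. By (2), these are therefore the orders in $W$. They are the entries of the Coxeter matrix of the Weyl group \cite[Proposition 3.13]{Kac}. \qed

\section{The Torelli theorem}\label{sec:torelli}

\subsection{Statement}
In this section the mutation class is reduced and $c$ is fixed. We write $M_t$ for $M_{t,c}$.

\begin{thm}\label{thm:torelli}
We have $M_s=M_{s'}$ if and only if $s'\in W_c\,s$. Moreover $P_c=W_c$.
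\end{thm}

A \emph{$c$-class} of a seed is a maximal set of vertices with the same restriction $\bar X_i$. Its members have equal rows, so they are twins. A sequence of moves is \emph{admissible} if it has no (R)-move in a wall $\alpha$ with $c(\alpha)=1$. In such a sequence the (R)-moves do not affect the order inside any $c$-class. Each mutated vertex is minimal in its $c$-class both before and after the mutation.

For a set $J$ of mutual twins, the mutations at its elements commute. We write $\mu_J$ for their composition.

\begin{prop}\label{prop:track}
Consider an admissible sequence starting at an ordering of $s$. Let $v:\F_c^*\to\Z$ be the valuation of a prime divisor of $T_{s,c}$. Then for each member $(t,\prec)$ of the sequence there is a set $J$, which is empty or an initial segment of a $c$-class, such that:
\begin{itemize}
\item[(a)] $v(\bar F_i^t)=1$ for $i\in J$, and $v(\bar F_i^t)=0$ for $i\notin J$;
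\item[(b)] $v(1+\bar X_j^t)=1$ for $j\in J$;
\item[(c)] $v$ is the valuation of a prime divisor $D$ of $T_{\mu_Jt,\,c}$.
\end{itemize}
\end{prop}

The proof is given in \S\ref{subsec:track}. Note that, by \eqref{eq:sep}, condition (a) implies
\begin{equation}\label{eq:values}
v(\bar X_i^t)=|J|\,\ve^t_{ij}\qquad(i\in I,\ j\in J).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:torelli}]
Since $W_c\subset P_c$, we have $M_{ws}=M_s$ for $w\in W_c$. Conversely, suppose that $M_s=M_{s'}$. Choose orderings of the two seeds and a sequence of moves joining them. If it contains a move $\tau\to r_\alpha\tau$ with $c(\alpha)=1$, delete this move and apply $r_\alpha$ to the rest of the sequence. This shortens the sequence and replaces $s'$ with $r_\alpha s'$. So we may assume that the sequence is admissible, and we must show that $s'=s$.

Let $v$ be the valuation of a prime divisor of $T_{s,c}$, and apply Proposition \ref{prop:track} at $t=s'$. The valuation vanishes on $M_{s'}=M_s$. Since $\ve^{s'}$ has no zero column, \eqref{eq:values} shows that $J$ is empty. Thus $v(\bar F_i^{s'})=0$ for all $i$. As $v$ was arbitrary, all $\bar F_i^{s'}$ are invertible on $T_{s,c}$. Lemma \ref{lem:monomial} gives $s'=s$.

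Now let $\phi\in P_c$. Then $M_{\phi s}=M_s$, so $w\phi s=s$ for some $w\in W_c$. The element $w\phi\in P_c$ permutes the variables of $s$ within their $c$-classes. Hence it lies in $W_c$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:track}}\label{subsec:track}
At the start we take $J=\emptyset$, and at an (R)-move we keep $J$. Consider an (M)-move $t'=\mu_kt$, and assume that $J$ has been found for $t$. We construct the set $J'$ for $t'$.

Write $\ve=\ve^t$ and $z=\bar X_k^t$. If $J\neq\emptyset$, fix $j\in J$ and write $y=\bar X_j^t$. Then $y^{-1}$ is a coordinate of $T_{\mu_Jt,c}$, and $D$ is a component of $\{y=-1\}$. Thus $D$ is a translate of a subtorus of codimension one. An element of $M_{\mu_Jt}$ is constant on $D$ only if it and $y$ are multiplicatively dependent modulo $\C^*$.

By \eqref{eq:F} and \eqref{eq:values} we have
\begin{equation}\label{eq:vF}
v(\bar F_k^{t'})=-v(\bar F_k^t)+v(1+z)+[-v(z)]_+ .
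\end{equation}
This also holds for $J=\emptyset$, in which case $v(z)=0$.

\smallskip
\emph{Case 1: $k\in J$.} Put $J'=J\setminus\{k\}$. The vertex $k$ leaves its $c$-class, and the other variables of that class are unchanged. So $J'$ is empty or an initial segment, and (b) holds. The right-hand side of \eqref{eq:vF} is $-1+1+0=0$, which gives (a). Finally $\mu_{J'}t'=\mu_Jt$, which gives (c).

\smallskip
\emph{Case 2: $k\notin J$ and $v(1+z)>0$.} Then $v(z)=0$. Put $J'=J\cup\{k\}$.

If $J=\emptyset$, then $D$ is a component of the reduced divisor $\{1+z=0\}$ of $T_{t,c}$. So $v(1+z)=1$.

If $J\neq\emptyset$, then $\ve_{kj}=0$ by \eqref{eq:values}. So $z\in M_{\mu_Jt}$, and $z=-1$ on $D$. Hence $y$ and $z$ are dependent modulo $\C^*$, which means that the rows $j$ and $k$ are proportional. By reducedness, $j$ and $k$ are twins or opposite, and $z=\lambda y^{\pm1}$ with $\lambda\in\C^*$. Restricting to $D$ gives $\lambda=1$. The equality $z=y$ is impossible: $k$ is minimal in its $c$-class, so it would belong to the nonempty initial segment $J$. Therefore $z=y^{-1}$, and again $v(1+z)=1$. In $t'$ the vertex $k$ joins the $c$-class of $J$.

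In both situations $k$ is minimal in its new class, so $J'$ is an initial segment. Formula \eqref{eq:vF} gives $v(\bar F_k^{t'})=1$. We also have $v(1+z^{-1})=1$ and $\mu_{J'}t'=\mu_Jt$. So (a)--(c) hold.

\smallskip
\emph{Case 3: $k\notin J$ and $v(1+z)\leq0$.} Put $J'=J$. We have $v(1+z)=\min(0,v(z))$, so \eqref{eq:vF} gives (a). If $J\ne\emptyset$, then $z\neq y^{\pm1}$ by (b). Hence $k$ lies in the $c$-class of $J$ neither in $t$ nor in $t'$, and this class is unchanged.

Suppose first that $v(z)=0$. Then $J=\emptyset$ or $\ve_{kj}=0$. So $\mu_k$ commutes with $\mu_J$ and does not change the variables in $J$. It is a local isomorphism at the generic point of $D$, because $v(1+z)=0$. Thus (b) and (c) persist.

It remains to treat the case $J\neq\emptyset$ and $\ve_{kj}\neq0$. By \eqref{eq:mut} and \eqref{eq:values},
\begin{equation}\label{eq:MJ}
M_{\mu_Jt}=\{f\,(1+y)^{-v(f)}\mid f\in M_t\}.
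\end{equation}
Let $u=z$ if $\ve_{kj}>0$, and $u=z^{-1}$ if $\ve_{kj}<0$. Then $v(u)\geq1$, and
\[
y':=\bar X_j^{t'}=y\,(1+u)^{-\ve_{jk}} .
\]
Let $\theta$ be the residue of $u/(1+y)$ with respect to $v$. If $v(u)>1$, then $\theta=0$. If $v(u)=1$, then $u/(1+y)$ lies in $M_{\mu_Jt}$. It is multiplicatively independent of $y$ modulo $\C^*$, since the rows $j,k$ are not proportional and so $y,u$ are algebraically independent. In this case $\theta$ is nonconstant.

The residue of $y$ is $-1$. Expanding $y'$ in powers of $u$, we find that
\begin{equation}\label{eq:res}
\frac{1+y'}{1+y}\quad\text{has residue}\quad 1+\ve_{jk}\theta\neq0 .
\end{equation}
Hence $v(1+y')=1$, which is (b).

Since (a) holds for $t'$, so does \eqref{eq:MJ}, with $y'$ in place of $y$. Thus $v$ vanishes on $M_{\mu_Jt'}$, and it has a center on $T_{\mu_Jt',c}$. The function field $L$ of this center is generated by the residues of the elements of $M_{\mu_Jt'}$.

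We have $\theta\in L$. Indeed, if $v(u)=1$, then $L$ contains the residue $\theta/(1+\ve_{jk}\theta)$ of $u/(1+y')$. Next, by \eqref{eq:mut}, each $f\in M_t$ has the form $f'(1+u)^n$ with $f'\in M_{t'}$ and $n\in\Z$. By \eqref{eq:res}, the residue of $f(1+y)^{-v(f)}$ is that of $f'(1+y')^{-v(f')}$ multiplied by $(1+\ve_{jk}\theta)^{v(f)}$. So it lies in $L$.

By \eqref{eq:MJ}, $L$ contains the function field of $D$, which has transcendence degree $r-1$. Therefore the center of $v$ on the smooth variety $T_{\mu_Jt',c}$ is a prime divisor, and $v$ is its valuation. This proves (c). \qed

\section{General exchange matrices}\label{sec:general}

\subsection{Statement}
We now drop the reducedness assumption.

\begin{thm}\label{thm:general}
\begin{enumerate}
\item If $M_{s,c}=M_{t,c}$ and $\Omega_s\cap\Omega_t\neq\emptyset$, then $s=t$.
\item The group $P_c$ acts faithfully on $K$ and embeds in the Weyl group of a generalized Cartan matrix.
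\end{enumerate}
\end{thm}

\begin{example}\label{ex:nonreduced}
Let
\[
\ve=\begin{pmatrix}0&-2&4&-2\\1&0&-2&1\\-2&2&0&0\\2&-2&0&0\end{pmatrix},\qquad d=(2,1,1,2).
\]
The rows $3,4$ are negatives of each other but the columns are not, so the class is not reduced. The lattice $K$ has the basis $\beta=e_1+2e_2+e_3$, $\gamma=e_3+e_4$. Mutating at $2,1,3$ in this order and then exchanging the labels $1$ and $4$ restores $\ve$. Let $\psi\in\Gamma$ be the resulting element.

By \eqref{eq:mut}, $\psi\gamma=-\beta$ and $\psi\beta=2\beta+\gamma$, so $\psi$ has infinite order. In the coordinates $u=\bar X_2^{-1}$, $y=\bar X_3$ of the leaf $\X_1$ we find
\[
\psi(y)=\frac{(1+u)^2}{y},\qquad\psi(u)=\frac{1+\psi(y)}{u}.
\]
These are two steps of the $6$-periodic recurrence of type $B_2$. Hence $\psi^3\in P$. On the other hand $\ve_{14}\neq0$ and $\ve_{23}\neq0$ in all seeds along the sequence, so none of them has twins. All three mutations are thus (M)-moves, and $\psi\in\Gamma_C$. By Theorem \ref{thm:coxeter}(2), $\psi^3\notin W$.
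\end{example}

\subsection{Unfolding of a leaf}
We realize $\X_c$ as a leaf of a reduced ensemble. In $s_0$, write the class of $e_i$ in $\Z^I/K$ as $a_in_i$, and the form $(-,e_j)/d_j$ as $b_jm_j$. Both $n_i$ and $m_j$ are primitive, and
\[
\eta_{ij}:=m_j(n_i)=\ve_{ij}/a_ib_j .
\]
Replace each vertex $i$ by a \emph{block} of $a_ib_i$ vertices, and let all entries between the blocks $i$ and $j$ be $\eta_{ij}$. This gives an exchange matrix $\hat\ve$, with weights proportional to $b_id_i/a_i$. We mark the objects attached to it with hats.

The $n_i$ generate $\Z^I/K$, and the $m_j$ have no common kernel on it. Therefore $\Z^{\hat I}/\hat K=\Z^I/K$, with the vertices of the block $i$ mapping to $n_i$. All the invariants $\hat a,\hat b$ equal $1$, so the new class is reduced by Lemma \ref{lem:ab}.

The equation
\begin{equation}\label{eq:roots}
(-u)^{a_i}=-\bar X_i
\end{equation}
has $a_i$ solutions $u\in M_{s_0,c}$. Their product is $\bar X_i$, and the product of the $1+u$ is $1+\bar X_i$. Assign these solutions to the vertices of the block $i$, using each one $b_i$ times. This identifies $T_{s_0,c}$ with $\hat T_{\hat s_0,\hat c}$ for some character $\hat c$. Also define an embedding $\T\to\hat\T$, $x\mapsto\hat x$, by giving all vertices of the block $i$ the coordinate $x_i/a_i$.

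Now replace $\mu_k$ by the composition of the commuting mutations in the block $k$. For $i,j\neq k$ it adds $a_kb_k(|\eta_{ik}|\eta_{kj}+\eta_{ik}|\eta_{kj}|)/2$ to $\eta_{ij}$. It inverts the variables of the block $k$. On the leaf, it multiplies those of the block $i\ne k$ by
\[
\bigl(\bar X_k^{[\eta_{ik}]_+}(1+\bar X_k)^{-\eta_{ik}}\bigr)^{b_k},
\]
whose $a_i$-th power is the factor in \eqref{eq:mut}. The tropical computation is the same. So the descriptions of $\hat\ve$, of the restricted variables and of $\hat x$ remain valid after any sequence of mutations.

If such a sequence leads to $t$ and its unfolding leads to $\hat t$, then $\T_t$ maps into $\hat\T_{\hat t}$, and it is the full preimage of this cone. By Lemma \ref{lem:cone}, $t\mapsto\hat t$ is a well-defined injection on seeds. Since the $a_i$ are invariant, the solutions of \eqref{eq:roots} for $t$ lie in $M_{t,c}$. Hence $\hat M_{\hat t,\hat c}=M_{t,c}$.

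\subsection{Proof of Theorem \ref{thm:general}}
(1) For $\hat\kappa\in\hat K$, let $\kappa_i$ be the sum of its exponents over the block $i$ of $\hat s_0$, divided by $a_i$. Then $\kappa\in K\otimes\Q$ and $\langle\hat\kappa,\hat x\rangle=\langle\kappa,x\rangle$. So the open cones $\hat\Omega_{\hat s}$ and $\hat\Omega_{\hat t}$ meet.

Choose a point of their intersection at which none of the countably many roots vanishes. It determines orderings $\tau$ of $\hat s$ and $\tau'$ of $\hat t$ with the same positive roots. By Theorem \ref{thm:torelli}, $\hat t\in\hat W\hat s$. All orderings of a seed are $\hat W$-conjugate, so $\tau'=w\tau$ with $w\in\hat W$. Theorem \ref{thm:coxeter} gives $w=1$. Hence $\hat s=\hat t$ and $s=t$.

(2) Suppose that $\phi\in P_c$ acts trivially on $K$. Then $\Omega_{\phi s}=\Omega_s$, so $\phi s=s$ by (1). Thus $\phi$ is a permutation $\pi$ of the variables of $s$, with $\bar X_{\pi i}=\bar X_i$. The vector $e_i-e_{\pi i}$ lies in $K$ and is fixed by $\pi$, which forces $\pi i=i$. This proves the faithfulness.

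Let $\phi\in P_c$ be arbitrary. It matches the vertices of $s_0$ with those of $t=\phi s_0$, preserving $\ve$, $d$, $a_i$, $b_i$ and the restrictions $\bar X_i$. By \eqref{eq:roots}, this matching lifts to one between $\hat s_0$ and $\hat t$ which preserves the restricted variables. We obtain $\hat\phi\in\hat P_{\hat c}$ with $\hat\phi\hat x=\widehat{\phi x}$ for all $x\in\T$.

Let $H$ be the group of elements of $\hat P_{\hat c}$ which preserve $\T\subset\hat\T$ and act on it as an element of $P_c$. By Lemma \ref{lem:cone} and the above, we have a surjection $H\to P_c$. An element of its kernel $W_0$ fixes $\hat s_0$ and each of its blocks. So $W_0$ is the product of the symmetric groups permuting the vertices with the same block and the same solution of \eqref{eq:roots}.

By Lemma \ref{lem:mirror}, the root system $\Phi_0$ of $W_0$ consists of the roots $\alpha$ which vanish on $\T$ and satisfy $\hat c(\alpha)=1$. Hence $H$ preserves $\Phi_0$. Since $W_0$ is simply transitive on the positive systems of $\Phi_0$, the stabilizer in $H$ of one of them maps isomorphically onto $P_c$. Finally $H\subset\hat W$ by Theorem \ref{thm:torelli}. \qed

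\section{Applications}\label{sec:app}

\subsection{The cluster Donaldson--Thomas transformation}
Recall that an element $\mathbf K\in\Gamma$ is the \emph{cluster DT transformation} if, in the coordinates of $s_0$ on $\T$, it sends each standard basis vector to its negative \cite{GS18}.

\begin{cor}\label{cor:DT}
If $\mathbf K$ exists, then $W$ is finite. If $w_0$ is its longest element, then $\mathbf K=\sigma w_0$, where $\sigma\in\Gamma_C$ acts on $K$ by $-w_0$.
\end{cor}

\begin{proof}
The pairing between $K$ and $\T$ is invariant, so $\mathbf K$ acts on $K$ by $-1$. Write $\mathbf KC=wC$ with $w\in W$. Then $w\Phi^+=-\Phi^+$, and $|\Phi^+|=l(w)$ is finite. So $W$ is finite and $w=w_0$. The element $\sigma=\mathbf Kw_0$ preserves $\Phi^+$.
\end{proof}

\subsection{The quivers $Q_m(\g)$}
The following criterion often determines $W$ from one seed.

\begin{prop}\label{prop:criterion}
Let $\alpha_1,\dots,\alpha_n$ be roots forming a basis of $K\otimes\Q$. Suppose that, for some $\tau\in C$, they map $\T_\tau$ onto $\R_{>0}^n$. Then $\Pi=\{\alpha_1,\dots,\alpha_n\}$.
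\end{prop}

\begin{proof}
A root is positive if and only if it is a nonnegative combination of the $\alpha_i$. The reflection $r_{\alpha_i}$ changes only the $i$-th coefficient, so $\alpha_i$ is the only positive root which it makes negative. Thus $l(r_{\alpha_i})=1$ and $\alpha_i\in\Pi$. Any further simple root $\beta$ would satisfy $\beta^\vee(\alpha_i)\leq0$ for all $i$, which contradicts $\beta^\vee(\beta)=2$.
\end{proof}

\begin{example}
The generator $R(s)$ of \cite{IIO} is conjugate, by a mutation sequence, to $(i\,j)\mu_j\mu_i=\mu_i(i\,j)\mu_i$. It is therefore a reflection in our sense. Its root is the sum of the vertices on the $s$-th oriented cycle of $Q_m(\g)$. These roots have disjoint supports. If they span $K\otimes\Q$ and $m\geq3$, then Proposition \ref{prop:criterion} and Theorem \ref{thm:torelli} give $P=W(\g)$.
\end{example}

\begin{example}
It is noted in \cite[\S1.5]{IIO} that $Q_2(\tilde A_3)$, for the cyclic orientation, is a $q$-Painlev\'e quiver whose symmetry $W(\tilde D_5)$ \cite{Sak,BGM} is larger than $W(\tilde A_3)$. This quiver is an oriented square whose corners are replaced by pairs of twins $\{1,2\},\{3,4\},\{5,6\},\{7,8\}$. With the natural orders, Proposition \ref{prop:criterion} applies to
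\[
e_2-e_1,\quad e_1+e_5,\quad e_6-e_5,\qquad e_4-e_3,\quad e_3+e_7,\quad e_8-e_7 .
\]
By \eqref{eq:kappa}, their diagram consists of two chains of type $A_3$ joined at the middle nodes. So $W(\tilde D_5)$ is exactly the peripheral subgroup.
\end{example}

\subsection{Moduli spaces of local systems}

\begin{cor}\label{cor:SLN}
Let $\Sigma$ be a closed oriented surface of genus $g$ with $n\geq2$ punctures, where $g+n\geq3$. For $N\geq10$, the peripheral subgroup of the ensemble $(\A_{SL_N,\Sigma},\X_{PGL_N,\Sigma})$ is the product $S_N^{\,n}$ of the Weyl groups at the punctures.
\end{cor}

\begin{proof}
Take the quiver of \cite{FG06} for a triangulation without self-folded triangles. Each vertex is joined by a single arrow to a vertex in the interior of a triangle. So the class is reduced, and $P=W$. The cluster DT transformation exists by \cite{GS18}, so $\Phi$ is a finite crystallographic root system.

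The image of $p$ is the locus of unipotent monodromy at the punctures \cite{FG06}, so $K$ has rank $n(N-1)$. The generators of $S_N^{\,n}$ are given by the sequences $R(s)$ \cite{GS18,IIO}, so they are reflections. Hence $\Phi$ contains a subsystem of type $A_{N-1}^n$ of full rank.

Each irreducible component of $\Phi$ thus contains some $A_{N-1}^k$ of full rank. Its rank $l=k(N-1)$ is at least $9$, so it is of classical type. In the standard coordinates, the $k$ factors involve disjoint sets of $N$ coordinates. The types $B_l,C_l,D_l$ have only $l$ coordinates, and $A_l$ has $l+1$. So the component is $A_l$ and $k=1$. Therefore $\Phi=A_{N-1}^n$.
\end{proof}

\end{document}
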